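\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\DeclareMathOperator{\tpw}{\mathbf{tpw}}
\DeclareMathOperator{\wtpw}{\mathbf{wtpw}}
\DeclareMathOperator{\dtw}{\mathbf{dtw}}
\DeclareMathOperator{\tw}{\mathbf{tw}}

\title{Approximating tree-partition-width requires a polynomial loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Groenland and Jacob showed that, in a graph of tree-partition-width $k$, a tree-partition of width $k^{O(1)}$ can be found in polynomial time. We prove that a polynomial loss is unavoidable. Unless \textsc{3-Sat} with $N$ clauses can be solved in time $2^{O(N^{1-\varepsilon})}$ for some $\varepsilon>0$, no polynomial-time algorithm achieves width $O(k^{1+\delta})$ for any $\delta<1/2$. Assuming only $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, this is still impossible for some $\delta>0$. In contrast, for treewidth one can achieve width $O(k\sqrt{\log k})$.

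The same reduction rules out the approximation ratio $(\log n)^{1-\varepsilon}$ on $n$-vertex graphs, unless NP has quasi-polynomial-time algorithms. It also gives a trade-off between the ratio and the dependence of the running time on $k$.

Finally, we deduce that a polynomial loss is also necessary for weighted tree-partition-width with unit weights, and for domino treewidth.
\end{abstract}

\noindent\textbf{Keywords:} tree-partitions, tree-partition-width, domino treewidth, hardness of approximation, parameterized complexity

\section{Introduction}

An algorithm that works on a graph decomposition first needs to obtain one, and its running time usually depends heavily on the width obtained. For treewidth, little is lost at this step: Feige, Hajiaghayi and Lee~\cite{FHL} find a tree decomposition of width $O(k\sqrt{\log k})$ in polynomial time whenever one of width $k$ exists.

This paper is about tree-partitions, which go back to Seese~\cite{Seese} and Halin~\cite{Halin}. Here the bags are disjoint, and each edge stays inside a bag or joins two adjacent bags. The minimum width $\tpw$ satisfies $\tw+1\le 2\tpw$ and $\tpw=O(\Delta\tw)$, where $\Delta$ is the maximum degree~\cite{DO,Wood,DKKW}. Tree-partitions have algorithmic uses that tree decompositions do not share. For example, Bodlaender, Cornelissen and Van der Wegen~\cite{BCW} use them to solve flow problems that are hard when parameterized by pathwidth.

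Bodlaender, Groenland and Jacob~\cite{BGJ} proved that computing $\tpw$ exactly is XALP-complete. They also gave approximation algorithms: for a graph with $\tpw\le k$, they obtain width $O(k^7)$ in time $k^{O(1)}n^2$, and width $O(k^5\log k)$ in polynomial time. They asked whether a constant ratio is tractable, and how far the ratios can be improved within similar running times. In view of the result for treewidth, one may hope for width $k^{1+o(1)}$ in polynomial time. Our main result excludes this.

Since the Exponential Time Hypothesis was recently refuted, we work with the weaker hypothesis SH; see~\cite{SH} for a discussion. We only need it in the following form: \emph{there is no $\varepsilon>0$ such that \textsc{3-Sat} with $N$ clauses can be solved in time $2^{O(N^{1-\varepsilon})}$.}

\begin{theorem}\label{thm:main}
Consider polynomial-time algorithms that, given a graph $G$ and an integer $k$, either output a tree-partition of $G$ of width $O(k^{1+\delta})$ or correctly report that $\tpw(G)>k$.
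\begin{enumerate}
\item[(i)] Assuming SH, there is no such algorithm for any $\delta<1/2$.
\item[(ii)] Unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, there is a $\delta>0$ for which no such algorithm exists.
\end{enumerate}
\end{theorem}

Together with the algorithms of~\cite{BGJ}, this shows that the best ratio achievable in polynomial time is $k^{\Theta(1)}$. We do not determine the exact exponent. Both parts follow from an unconditional reduction (Theorem~\ref{thm:tradeoff}), which also covers slower algorithms. Under SH, a constant ratio requires time $2^{k^{1-o(1)}}$, and for $\delta<1/2$ the ratio $k^\delta$ requires time $2^{k^{1-\delta-o(1)}}$, even if any polynomial factor in $n$ is allowed.

We also obtain lower bounds in terms of the number of vertices and the treewidth.

\begin{theorem}\label{thm:other}
Let $0<\varepsilon<1$.
\begin{enumerate}
\item[(i)] Unless $\mathrm{NP}\subseteq\mathrm{QP}$, the tree-partition-width of $n$-vertex graphs cannot be approximated within $O((\log n)^{1-\varepsilon})$ in polynomial time.
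\item[(ii)] Assuming SH, the tree-partition-width of $G$ cannot be approximated within $O(\tw(G)^{1-\varepsilon})$ in polynomial time.
\end{enumerate}
\end{theorem}

Two related parameters are studied in~\cite{BGJ}. The weighted tree-partition-width of~\cite{BCW} also counts the edges between adjacent bags. The domino treewidth of Bodlaender and Engelfriet~\cite{BE} asks for a tree decomposition that uses each vertex at most twice.

\begin{theorem}\label{thm:related}
Theorem~\ref{thm:main} and Theorem~\ref{thm:other}(i) hold for weighted tree-partition-width with all vertex and edge weights equal to $1$. They also hold for domino treewidth, with $1/4$ in place of $1/2$.
\end{theorem}

The closest earlier lower bounds come from treewidth. Wu, Austrin, Pitassi and Liu~\cite{WAPL} ruled out constant ratios for treewidth under the Small Set Expansion Hypothesis. Bonnet~\cite{Bonnet} recently did so under $\mathrm{P}\ne\mathrm{NP}$, even for cubic graphs. On cubic graphs, treewidth, tree-partition-width and domino treewidth are within constant factors of each other, so his theorem excludes constant ratios for all three. D\"oring and Larios-Jones~\cite{DL} take this route to a temporal width parameter. By~\cite{FHL}, no argument on graphs of bounded degree can give a gap beyond $O(\sqrt{\log k})$. Our reduction does not use the hardness of treewidth, and needs only the PCP theorem with nearly linear size~\cite{Dinur}.

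Several of our ingredients have precedents. Encoding information by the offset of light vertices along a heavy skeleton is the idea behind the trunk and clique chains of~\cite{BGJ}, and behind hardness proofs for bandwidth such as~\cite{DFU}. Recursive constructions in which the load grows by one unit per level are known from online load balancing~\cite{ANR} and from congestion minimization~\cite{CN}. The gadget of~\cite{BGJ} relies on bags being filled almost exactly. The main new point here is a gadget that still transmits offsets, and still forces a choice of truth assignment, when the bags may be much larger than optimal.

\paragraph*{Paper overview}
Section~\ref{sec:prelim} fixes the notation and explains how to simulate vertex weights. Section~\ref{sec:reduction} contains the reduction and the proofs of Theorems~\ref{thm:main} and~\ref{thm:other}. Theorem~\ref{thm:related} is proved in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} lists some questions.

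\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]$ for $[1,b]$. A graph is \emph{$2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbors.

A \emph{tree-partition} of $G$ consists of a tree $T$ and pairwise disjoint, possibly empty, \emph{bags} $(B_x)_{x\in V(T)}$ with union $V(G)$, such that the endpoints of every edge are in the same bag or in the bags of two adjacent nodes. A vertex of $B_x$ is said to \emph{lie at} $x$. The \emph{width} is the largest size of a bag, and $\tpw(G)$ is the smallest possible width. Given positive integer vertex weights $w$, the \emph{load} of a tree-partition is the largest total weight of a bag, and $\tpw(G,w)$ is the smallest possible load.

An algorithm \emph{achieves width $f$} if, given $G$ and $k$, it outputs a tree-partition of width at most $f$ or correctly reports that $\tpw(G)>k$. It has \emph{ratio} $\alpha$ if it achieves width $\alpha k$. We only use that such an algorithm distinguishes $\tpw(G)\le k$ from $\tpw(G)>f$. Our lower bounds therefore also apply to algorithms that merely estimate the optimum.

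We put $\mathrm{SUBEXP}=\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$ and $\mathrm{QP}=\bigcup_{c>0}\mathrm{DTIME}(2^{(\log n)^c})$. A \emph{formula} is a conjunction of clauses, each with three not necessarily distinct literals. We assume that every variable occurs in some clause. A formula with $P$ clauses is \emph{$\gamma$-far} if every assignment falsifies at least $\gamma P$ of them.

\begin{lemma}[Dinur~\cite{Dinur}]\label{lem:pcp}
There are a constant $0<\gamma<1$ and a polynomial-time algorithm that maps a formula $\psi$ with $N$ clauses to a formula $\varphi$ with $P\le N(\log N)^{O(1)}$ clauses, such that $\varphi$ is satisfiable if $\psi$ is, and $\varphi$ is $\gamma$-far otherwise.
\end{lemma}

This $\gamma$ is fixed from now on. By repeating all clauses equally often, we may assume that $P\ge N$.

Weights can be simulated using the fact that highly connected vertices must share a bag~\cite[Claim 3.1]{BGJ}.

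\begin{lemma}\label{lem:weights}
Given a weighted graph $(G,w)$ and an integer $K\ge1$, one can construct, in time polynomial in $K$ and the total weight, a graph $G'$ with
\[
\min\{K,\tpw(G,w)\}\le \tpw(G')\le \tpw(G,w).
\]
Moreover, $\tw(G')\le\max\{\tw(G),2\}$, and $G'$ is $2$-degenerate if $G$ is.
\end{lemma}

\begin{proof}
Give each vertex $v$ exactly $w(v)-1$ new \emph{companions}. Join $v$ to each of its companions by $2K$ new paths of length two. The claims on treewidth and degeneracy are immediate.

For the upper bound, put the companions of $v$ in the bag of $v$. Put the middle vertex of each new path in its own leaf bag attached to that bag.

For the lower bound, take a tree-partition of $G'$ of width at most $K$. Suppose that $v$ and a companion lie at different nodes. If these nodes are adjacent, all common neighbors of the two vertices lie at these two nodes, so there are at most $2K-2$ of them. Otherwise, the common neighbors all lie at one node, so there are at most $K$. Both cases are impossible. Hence every vertex shares a bag with its companions, and the restriction to $G$ has load at most the width we started from.
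\end{proof}

\section{Hardness of approximating tree-partition-width}\label{sec:reduction}

All our results come from the following reduction, in which the integer $d$ controls the gap.

\begin{theorem}\label{thm:reduction}
Let $\varphi$ be a formula with $P$ clauses, and let $d\ge2$ be an integer such that $b:=\lceil 2d/\gamma\rceil\le P$. Put $W=bP$. In time $P^{O(d)}$, one can construct a weighted graph $(G,w)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, then $\tpw(G,w)\le 16W$.
\item[(b)] If $\varphi$ is $\gamma$-far, then $\tpw(G,w)\ge dW/2$.
\item[(c)] $G$ is $2$-degenerate and has treewidth $O(P)$. Every vertex $v$ satisfies $w(v)\le W$ and $\deg(v)\le 9W\cdot w(v)$.
\end{enumerate}
\end{theorem}

We start with an informal outline. The graph is a tree-like arrangement of gadgets, each with a heavy \emph{core} and a few light \emph{terminals}. In a rooted tree-partition, a terminal normally shares a bag with its core. It can also be forced to lie one bag closer to the root, and we then think of it as \emph{marked}. Marks are passed from a gadget to its subgadgets. Marks could be erased by pulling the subgadgets towards the root, but each subgadget is repeated $b$ times, and a load below $dW/2$ is too small to pull all copies.

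A mark on the first terminal forces the partition to separate certain parts of the gadget one step earlier than usual. To do so, it must choose a vertex cover of a small bipartite graph, and the chosen vertices create new marks. We use two levels of gadgets per round. If $\varphi$ is satisfiable, the covers can be chosen so that, along every branch, the mark on the first terminal is either renewed or moved to another terminal, but never both. If $\varphi$ is $\gamma$-far, both happen along some branch. After $d-1$ rounds there are then $d$ marks, and each is made to cost $W$.

We first describe the construction, then prove it correct, and finally choose $d$. Throughout, we use that $4\le 2d\le b\le P$ and $d\le\gamma b/2$.

\subsection{Description of the construction}

\paragraph*{Rules}
A \emph{rule} with $m$ inputs and $m'$ outputs consists of:
\begin{itemize}
\item pairwise disjoint sets $U_0,\dots,U_P$, whose union $U$ is disjoint from the set $[m]$ of inputs;
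\item a graph $F$ on $U$, in which $U_0$ is independent and every other vertex has exactly one neighbor, which belongs to $U_0$;
\item for each $i\in[0,P]$, a set $E_i$ of \emph{exits}, where an exit is a tuple $e=(e_1,\dots,e_{m'})$ with entries in $U_i\cup[m]$.
\end{itemize}
For an exit $e$ and a set $X\subseteq U\cup[m]$, we write $e^{-1}(X)=\{\ell\in[m']:e_\ell\in X\}$.

For each $s\in[0,d-2]$, we define two rules. In both, the last $s$ inputs are simply handed on as the last $s$ outputs.

The \emph{formula rule} $\Phi_s$ has $s+1$ inputs and $s+3$ outputs. The set $U_0$ contains the two literals $x,\bar x$ of each variable $x$. For $i\in[P]$, we have $U_i=\{u_{i,1},u_{i,2},u_{i,3}\}$, and $u_{i,a}$ is adjacent to the $a$th literal of the $i$th clause. The exits are
\begin{align*}
E_0&=\{(x,\bar x,\bar x,\;2,\dots,s+1): x\text{ a variable}\},\\
E_i&=\{(u_{i,1},u_{i,2},u_{i,3},\;2,\dots,s+1)\}\qquad(i\in[P]).
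\end{align*}

The \emph{splitting rule} $\Sigma_s$ has $s+3$ inputs and $s+2$ outputs. Here $U_i=\{u_i\}$ for all $i\in[0,P]$, and $F$ is the star with center $u_0$. The exits are
\begin{align*}
E_0&=\{(u_0,\;2,\;4,\dots,s+3)\},\\
E_i&=\{(u_i,\;3,\;4,\dots,s+3)\}\qquad(i\in[P]).
\end{align*}

Let $L=2d-2$, and let $R_1,\dots,R_L$ be the sequence $\Phi_0,\Sigma_0,\Phi_1,\Sigma_1,\dots,\Phi_{d-2},\Sigma_{d-2}$. Let $m_j$ be the number of inputs of $R_j$, and put $m_{L+1}=d$. Then $m_1=1$, the rule $R_j$ has $m_{j+1}$ outputs, and $m_j\le d+1\le b$ for all $j$. Since $\varphi$ has at most $3P$ variables, each rule has $|U|\le 9P$ and at most $4P$ exits in total.

\paragraph*{The gadgets}
We define weighted graphs $G_{L+1},G_L,\dots,G_1$ in this order. The graph $G_j$ has a \emph{core} $r$ of weight $W$ and \emph{terminals} $t_1,\dots,t_{m_j}$ of weight $1$.

The only other vertices of $G_{L+1}$ are \emph{ballast vertices} $g_1,\dots,g_d$ of weight $W$, where $g_\ell$ is adjacent to $r$ and $t_\ell$.

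For $j\le L$, the graph $G_j$ is built from the rule $R_j$. Besides its core and terminals, it has $b$ disjoint \emph{blocks}. Each block contains the following.
\begin{itemize}
\item A \emph{hub} $h_0$ of weight $W$ and hubs $h_1,\dots,h_P$ of weight $b$, all adjacent to $r$.
\item For each $i\in[0,P]$ and $\ell\in[m_j]$, a \emph{relay} $p_{i,\ell}$ of weight $1$, adjacent to $t_\ell$.
\item For each $i\in[P]$, a ballast vertex $g_i$ of weight $W$, adjacent to $h_i$ and $p_{i,1}$.
\item A copy of $F$, with vertices of weight $1$. We use the same names for them as in the rule.
\item For each $i\in[0,P]$ and each exit $e\in E_i$, exactly $b$ copies of $G_{j+1}$, called \emph{subgadgets at $h_i$}. The core of each copy is adjacent to $h_i$. Its $\ell$th terminal is adjacent to one vertex outside the copy, called its \emph{source}. The source is $e_\ell$ if $e_\ell\in U_i$, and $p_{i,e_\ell}$ if $e_\ell\in[m_j]$.
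\end{itemize}
Note that a block contains at most $4Pb=4W$ subgadgets, and that its hubs have total weight $2W$.

\paragraph*{The graph $G$}
Take $b$ copies of $G_1$. Each has a single terminal. Identify these terminals into one vertex $o$, and give $o$ weight $W$.

We have $|V(G_j)|\le P^{O(1)}|V(G_{j+1})|$, so $G$ has $P^{O(d)}$ vertices and can be built in time $P^{O(d)}$.

\subsection{Correctness}

We first isolate the two properties of the rules that we need. Call a set $A\subseteq[m_j]$ \emph{$j$-admissible} if $|A|\le1$, or if $j$ is even and $A$ is a proper subset of $\{1,2,3\}$. In particular, an admissible set has at most two elements.

\begin{claim}\label{cl:rule-yes}
Suppose that $\varphi$ is satisfiable. Let $j\le L$, and let $A$ be $j$-admissible. Then there is a set $C\subseteq U$ in the rule $R_j$ such that
\begin{itemize}
\item $e^{-1}(A\cup C)$ is $(j+1)$-admissible for every exit $e$, and
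\item if $1\in A$, then $C$ is a vertex cover of $F$.
\end{itemize}
\end{claim}

\begin{proof}
If $1\notin A$, take $C=\varnothing$. No input occurs twice in an exit, and no exit of a splitting rule contains both $2$ and $3$. Hence $|e^{-1}(A)|\le1$ for every exit $e$. From now on, assume $1\in A$.

If $R_j$ is a formula rule, then $j$ is odd and $A=\{1\}$. Fix a satisfying assignment. Let $C$ consist of the true literals, and of all $u_{i,a}$ whose neighbor is a false literal. This is a vertex cover of $F$. For an exit in $E_0$, the set $e^{-1}(A\cup C)$ is $\{1\}$ or $\{2,3\}$. For the exit in $E_i$ with $i\ge1$, it is a proper subset of $\{1,2,3\}$, because the $i$th clause is satisfied.

If $R_j$ is a splitting rule, then $A\subseteq\{1,3\}$ or $A=\{1,2\}$. Take $C=\{u_0\}$ in the first case, and $C=\{u_1,\dots,u_P\}$ in the second. In both cases $C$ is a vertex cover, and every exit has at most one entry in $A\cup C$.
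\end{proof}

\begin{claim}\label{cl:rule-no}
Suppose that $\varphi$ is $\gamma$-far, and consider a rule $R_j$. Let $I\subseteq[P]$ with $|I|<\gamma P$. Let $C\subseteq U$ contain an endpoint of every edge of $F$ between $U_0$ and a set $U_i$ with $i\in[P]\setminus I$. Then, for some $i\in[0,P]\setminus I$, there is an exit in $E_i$ with all its entries in $C\cup[m_j]$.
\end{claim}

\begin{proof}
For a splitting rule, choose any $i\in[P]\setminus I$. One of $u_0$ and $u_i$ is in $C$, and we take the corresponding exit.

For a formula rule, we are done if $C$ contains both literals of some variable. Otherwise, some assignment makes all literals in $C$ true. It falsifies at least $\gamma P>|I|$ clauses, and so it falsifies a clause with index $i\notin I$. No literal of this clause is in $C$. Therefore $U_i\subseteq C$, and we take the exit in $E_i$.
\end{proof}

We now turn to the graph, starting with the satisfiable case.

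\begin{claim}\label{cl:yes}
Suppose that $\varphi$ is satisfiable. Let $j\in[L+1]$, and let $A$ be $j$-admissible. Then $G_j-\{t_\ell:\ell\in A\}$ has a rooted tree-partition of load at most $16W$ whose root bag contains the core, all terminals $t_\ell$ with $\ell\notin A$, and all neighbors in $G_j$ of the terminals $t_\ell$ with $\ell\in A$.
\end{claim}

\begin{proof}
We use downward induction on $j$. For $j=L+1$, we have $|A|\le1$. The root bag consists of $r$, the $t_\ell$ with $\ell\notin A$, and the $g_\ell$ with $\ell\in A$. It has weight at most $3W$. Each remaining ballast vertex forms a leaf bag attached to the root bag.

Let $j\le L$, and take $C$ from Claim~\ref{cl:rule-yes}. The root bag $B$ consists of $r$, the $t_\ell$ with $\ell\notin A$, and, from every block, the vertices of $C$ and all relays $p_{i,\ell}$ with $\ell\in A$. Its weight is at most
\[
W+m_j+b\bigl(9P+2(P+1)\bigr)\le 15W.
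\]

Now fix a block. Call a terminal of one of its subgadgets \emph{marked} if its source is in $B$. For a subgadget with exit $e$, the marked terminals are those with index in $e^{-1}(A\cup C)$, which is a $(j+1)$-admissible set. For $i\in[0,P]$, let $S_i$ consist of
\begin{itemize}
\item the hub $h_i$ and the relays $p_{i,\ell}$ with $\ell\notin A$,
\item the vertices of $U_i\setminus C$, and
\item the marked terminals of the subgadgets at $h_i$.
\end{itemize}
The total weight of $S_0\cup\dots\cup S_P$ is at most
\[
2W+(P+1)m_j+9P+2\cdot4W\le 2W+2W+3W+8W=15W.
\]

If $1\in A$, we attach the $P+1$ bags $S_0,\ S_1\cup\{g_1\},\ \dots,\ S_P\cup\{g_P\}$ to $B$. If $1\notin A$, we attach the single bag $S_0\cup\dots\cup S_P$ to $B$, and attach the leaf bags $\{g_1\},\dots,\{g_P\}$ to it. In both cases, for each subgadget at $h_i$, induction gives a tree-partition of the subgadget without its marked terminals. We attach its root bag to the bag containing $S_i$. All bags have weight at most $16W$.

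It remains to check the edges.
\begin{itemize}
\item Edges from $r$ to hubs, and from $t_\ell$ to relays for $\ell\notin A$, join $B$ to a child of $B$.
\item If $1\in A$, then $g_i$ shares a bag with $h_i$, and $p_{i,1}\in B$. If $1\notin A$, both neighbors of $g_i$ are in the parent bag of $g_i$.
\item If $1\in A$, every edge of $F$ has one endpoint in $C\subseteq B$, and the other in $B$ or in a child of $B$. If $1\notin A$, all of $U$ lies in $B$ and a single child of $B$.
\item Consider a subgadget at $h_i$. Its core and its unmarked terminals are in its root bag, and their neighbors outside the subgadget are in $S_i$. A marked terminal is in $S_i$, its source is in $B$, and its other neighbors are in the root bag of the subgadget by induction.
\end{itemize}
Thus we have a tree-partition, and $B$ contains the required vertices.
\end{proof}

Apply Claim~\ref{cl:yes} with $j=1$ and $A=\{1\}$ to each of the $b$ copies of $G_1$, and attach the $b$ root bags to the bag $\{o\}$. This proves part (a) of Theorem~\ref{thm:reduction}.

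\medskip
For part (b), suppose that $\varphi$ is $\gamma$-far and that $(T,(B_x)_{x\in V(T)})$ is a tree-partition of $G$ of load less than $dW/2$. Then:
\begin{equation}\label{eq:two}
\text{any two bags together have weight less than $dW$.}
\end{equation}
In particular, two bags together contain fewer than $d$ vertices of weight $W$.

Root $T$ at the node where $o$ lies. Let $T_x$ be the subtree formed by $x$ and its descendants. We say that a vertex lies \emph{outside} $T_x$ if it lies at a node not in $T_x$.

\begin{observation}\label{obs:outside}
Let $v$ have a neighbor that lies outside $T_x$.
\begin{enumerate}
\item[(i)] For every child $y$ of $x$, the vertex $v$ lies outside $T_y$.
\item[(ii)] If $v$ also has a neighbor that lies at $x$, then $v$ lies at $x$ or at the parent of $x$.
\end{enumerate}
\end{observation}

\begin{proof}
Every node equal or adjacent to a node of $T_y$ belongs to $T_x$, which gives (i). In (ii), the vertex $v$ lies at $x$, at its parent, or at a child of $x$, and (i) excludes the last option.
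\end{proof}

Call a copy of $G_j$ in $G$ \emph{overtaken} if all its terminals lie outside $T_x$, where $x$ is the node at which its core lies. In that case $x$ is not the root of $T$.

\begin{claim}\label{cl:no}
For every $j\in[L+1]$, some copy of $G_j$ is overtaken.
\end{claim}

\begin{proof}
By~\eqref{eq:two}, the $b\ge d$ copies of $G_1$ do not all have their core at the root of $T$. A copy whose core lies elsewhere is overtaken, since its only terminal is $o$.

Now let $j\le L$ and take an overtaken copy of $G_j$. Let its core lie at $x$, and let $x'$ be the parent of $x$. We look for an overtaken subgadget in three steps.

\emph{Choosing a block.} By~\eqref{eq:two}, there is a block whose hubs contribute less than $dW/b\le\gamma W/2$ to the weight of $B_x\cup B_{x'}$. We work in this block. Then $h_0\notin B_x\cup B_{x'}$, and the set
\[
I_1=\{i\in[P]:h_i\in B_x\cup B_{x'}\}
\]
has fewer than $\gamma W/(2b)=\gamma P/2$ elements. Every hub is adjacent to the core. So for each $i\in[0,P]\setminus I_1$, the hub $h_i$ lies at a child $y_i$ of $x$. The terminals lie outside $T_x$, so Observation~\ref{obs:outside}(i) shows that
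\begin{equation}\label{eq:relays}
\text{every relay lies outside $T_y$ for every child $y$ of $x$.}
\end{equation}

\emph{Most hubs are separated from $h_0$.} Let $I_2=\{i\in[P]\setminus I_1:y_i=y_0\}$. For $i\in I_2$, the ballast vertex $g_i$ has the neighbor $h_i$ at $y_0$ and the neighbor $p_{i,1}$ outside $T_{y_0}$. By Observation~\ref{obs:outside}(ii), we get $g_i\in B_{y_0}\cup B_x$. Hence $|I_2|<d\le\gamma P/2$ by~\eqref{eq:two}, and $I=I_1\cup I_2$ satisfies $|I|<\gamma P$.

\emph{Choosing an exit.} Define
\[
C=\bigcup_{i\in[0,P]\setminus I}\{u\in U_i: u\text{ lies outside }T_{y_i}\}.
\]
For $i\in[P]\setminus I$, the nodes $y_0$ and $y_i$ are distinct children of $x$. So $T_{y_0}$ and $T_{y_i}$ are disjoint, and no edge of $T$ joins them. Therefore every edge of $F$ between $U_0$ and $U_i$ has an endpoint in $C$. Claim~\ref{cl:rule-no} gives an index $i\in[0,P]\setminus I$ and an exit $e\in E_i$ with all its entries in $C\cup[m_j]$.

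Consider the $b$ subgadgets at $h_i$ for this exit. All their sources lie outside $T_{y_i}$, by~\eqref{eq:relays} and the definition of $C$. Their cores are adjacent to $h_i$, and by~\eqref{eq:two} fewer than $d\le b$ of these cores are in $B_{y_i}\cup B_x$. So one of the subgadgets has its core at a child $z$ of $y_i$. By Observation~\ref{obs:outside}(i), all its terminals lie outside $T_z$. It is an overtaken copy of $G_{j+1}$.
\end{proof}

Take an overtaken copy of $G_{L+1}$, with its core at $x$. By Observation~\ref{obs:outside}(ii), each of its $d$ ballast vertices lies at $x$ or at the parent of $x$. This contradicts~\eqref{eq:two}, and proves part (b).

\begin{claim}\label{cl:sparse}
The graph $(G,w)$ satisfies part (c) of Theorem~\ref{thm:reduction}.
\end{claim}

\begin{proof}
Order the vertices starting with $o$. Within a gadget, list the core and the terminals first. For $G_{L+1}$, continue with the ballast. For any other gadget, continue block by block with the hubs, the relays, the ballast, $U_0$, the rest of $U$, and then the subgadgets recursively. Ballast vertices have two earlier neighbors, and all other vertices have at most one.

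The bound on the weights holds by construction. A core, or a terminal other than $o$, has degree at most $1+b(P+1)\le3W$. Ballast vertices have degree $2$. A hub, a relay or a vertex of $U$ has at most two neighbors in each of the at most $4W$ subgadgets of its block, and at most $3P\le W$ other neighbors. Finally, $\deg(o)=b^2(P+1)\le 2W\cdot w(o)$.

For the treewidth, we show by downward induction that $G_j$ has a tree decomposition of width $O(P)$ in which some bag consists of the core and the terminals. This is clear for $G_{L+1}$. For $j\le L$, start with such a bag $X$. For each block, attach the bag $X\cup U_0$ to $X$. For each $i\in[0,P]$, attach to $X\cup U_0$ the bag $X_i$ obtained from it by adding $U_i$, $h_i$, the relays $p_{i,\ell}$ and, if $i\ge1$, the vertex $g_i$. For each subgadget at $h_i$, attach to $X_i$ the bag obtained from $X_i$ by adding the core and terminals of the subgadget, and attach the decomposition of the subgadget to this bag. All new bags have size $O(P)$. The decompositions of the $b$ copies of $G_1$ can be joined at bags containing $o$.
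\end{proof}

This completes the proof of Theorem~\ref{thm:reduction}. Applying Lemma~\ref{lem:weights} with $K=dW$, and setting $k=16W$, gives the unweighted version.

\begin{corollary}\label{cor:gap}
Let $\varphi$, $P$ and $d$ be as in Theorem~\ref{thm:reduction}. In time $P^{O(d)}$, one can construct an integer $k=\Theta(dP)$ and a $2$-degenerate graph $G'$ of treewidth $O(P)$ such that $\tpw(G')\le k$ if $\varphi$ is satisfiable, and $\tpw(G')\ge dk/32$ if $\varphi$ is $\gamma$-far.
\end{corollary}

\subsection{Time/quality trade-offs}\label{subsec:tradeoff}

We now choose $d$. In each proof below, we start from an instance of \textsc{3-Sat} with $N$ clauses, apply Lemma~\ref{lem:pcp} to get $N\le P\le N^{1+o(1)}$, and then apply Corollary~\ref{cor:gap}. We always have $d=o(P)$, so the condition $\lceil 2d/\gamma\rceil\le P$ holds for large $N$. Instances of bounded size are solved by brute force. Any algorithm whose ratio on $(G',k)$ is less than $d/32$ then decides satisfiability.

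\begin{theorem}\label{thm:tradeoff}
Let $0\le\delta<1/2$ and $\beta\ge0$. If some algorithm achieves width $O(k^{1+\delta})$ in time $2^{O(k^\beta)}n^{O(1)}$, then \textsc{3-Sat} with $N$ clauses can be solved in time $2^{N^{\rho+o(1)}}$, where
\[
\rho=\frac{\max\{\delta,\beta\}}{1-\delta}.
\]
\end{theorem}

\begin{proof}
Take $d=\lceil P^{\delta/(1-\delta)}\log P\rceil$, which is $o(P)$ because $\delta<1/2$. Then $P^\delta=o(d^{1-\delta})$, so the ratio of the algorithm is $O(k^\delta)=O(d^\delta P^\delta)=o(d)$. Hence it decides satisfiability for large $N$.

Constructing $G'$ takes time $P^{O(d)}=2^{N^{\delta/(1-\delta)+o(1)}}$, and this also bounds the factor $n^{O(1)}$. Since $k=\Theta(dP)=N^{1/(1-\delta)+o(1)}$, the remaining factor is $2^{N^{\beta/(1-\delta)+o(1)}}$.
\end{proof}

If $\delta<1/2$ and $\beta<1-\delta$, then $\rho<1$, so SH excludes such an algorithm. This is the trade-off stated in the introduction.

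\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is the case $\beta=0$ of the preceding remark. For part (ii), suppose that a polynomial-time algorithm exists for every $\delta>0$. By Theorem~\ref{thm:tradeoff}, \textsc{3-Sat} can then be solved in time $2^{O(N^\varepsilon)}$ for every $\varepsilon>0$. As \textsc{3-Sat} is NP-complete, we get $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
For (i), take $d=\lceil(\log P)^{1/\varepsilon}\rceil$. The reduction runs in quasi-polynomial time. The number $n$ of vertices of $G'$ satisfies $\log n=O(d\log P)=O(d^{1+\varepsilon})$. Hence $(\log n)^{1-\varepsilon}=O(d^{1-\varepsilon^2})=o(d)$.

For (ii), take $d=\lceil P^{1-\varepsilon/2}\rceil$. Then $\tw(G')^{1-\varepsilon}=O(P^{1-\varepsilon})=o(d)$. The total running time is $2^{N^{1-\varepsilon/2+o(1)}}$, contradicting SH.
\end{proof}

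For constant $d$, the reduction runs in polynomial time. So the NP-hardness of every constant ratio, which follows from~\cite{Bonnet}, also follows from the PCP theorem alone.

\section{Weighted tree-partition-width and domino treewidth}\label{sec:related}

When all vertices and edges have weight $1$, the \emph{breadth} of a tree-partition is the maximum of its width and the largest number of edges between two adjacent bags. The \emph{weighted tree-partition-width} $\wtpw(G)$ is the smallest possible breadth.

\begin{observation}\label{obs:breadth}
If $G$ is $2$-degenerate, then $\tpw(G)\le\wtpw(G)\le4\tpw(G)$.
\end{observation}

\begin{proof}
A set of $a$ vertices spans at most $2a$ edges. So in a tree-partition of width $k$, at most $4k$ edges join any two bags.
\end{proof}

The \emph{domino treewidth} $\dtw(H)$ is the smallest width of a tree decomposition of $H$ in which no vertex belongs to more than two bags. The reduction to domino treewidth in~\cite{BGJ} replaces each vertex by a clique and adds a vertex for each edge. It also uses gadgets that fill bags exactly, and these do not survive a gap. We keep the cliques, and instead make the edge vertices part of them.

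\begin{lemma}\label{lem:domino}
Let $(G,w)$ be a weighted graph, and let $D\ge1$ be an integer with $\deg(v)\le D\cdot w(v)$ for every vertex $v$. In time polynomial in $D$ and the total weight, one can construct a graph $H$ with
\[
D\cdot\tpw(G,w)\le\dtw(H)+1\le 2D\cdot\tpw(G,w).
\]
\end{lemma}

\begin{proof}
For each $v\in V(G)$, take a set $Z_v$ of $D\cdot w(v)$ new vertices. For each $e\in E(G)$, take a new vertex $z_e$. The edges of $H$ are those needed to make each set $Q_v=Z_v\cup\{z_e:v\in e\}$ a clique. Note that $|Q_v|\le2D\cdot w(v)$.

Given a tree-partition of $G$, replace each bag $B_x$ by $\bigcup_{v\in B_x}Q_v$. Every edge of $H$ is then contained in a bag. A vertex of $Z_v$ is in one bag, and a vertex $z_e$ is in one bag or in two adjacent bags. This proves the upper bound.

Conversely, take a domino tree decomposition of $H$. Every clique is contained in a bag, so we can assign each $v\in V(G)$ to a node whose bag contains $Q_v$. For an edge $e=uv$, the nodes assigned to $u$ and $v$ both contain $z_e$. The nodes containing $z_e$ form a subtree with at most two nodes, so the two assigned nodes are equal or adjacent. The assignment is therefore a tree-partition of $G$. As the sets $Z_v$ are disjoint, its load is at most $1/D$ times the size of the largest bag.
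\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:related}]
By Observation~\ref{obs:breadth}, Corollary~\ref{cor:gap} holds for $\wtpw$ if we replace $k$ by $4k$ and $32$ by $128$. The proofs in Section~\ref{subsec:tradeoff} then apply without further change.

For domino treewidth, apply Lemma~\ref{lem:domino} with $D=9W$ to the graph of Theorem~\ref{thm:reduction}, and put $k=32DW=\Theta(d^2P^2)$. In time $P^{O(d)}$, we obtain a graph $H$ such that $\dtw(H)\le k$ if $\varphi$ is satisfiable, and $\dtw(H)\ge dk/64-1$ if $\varphi$ is $\gamma$-far.

Let $0<\delta<1/4$, and take $d=\lceil P^{2\delta/(1-2\delta)}\log P\rceil=o(P)$. Then $k^\delta=O(d^{2\delta}P^{2\delta})=o(d)$. So a polynomial-time algorithm that achieves width $O(k^{1+\delta})$ for domino treewidth solves \textsc{3-Sat} in time $2^{N^{2\delta/(1-2\delta)+o(1)}}$. The constant $2\delta/(1-2\delta)$ is less than $1$, and it tends to $0$ with $\delta$. This gives both parts of Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:other}(i) is unchanged, since $H$ has $P^{O(d)}$ vertices.
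\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the polynomial loss in the polynomial-time algorithms for tree-partition-width is inherent. The following questions are not answered by our results.
\begin{itemize}
\item Can width $k^{3/2+o(1)}$ be achieved in polynomial time? Our construction cannot give a better lower bound. For a gap of $d$, it needs $\Omega(d)$ blocks with $\Omega(d)$ hubs each, so $k=\Omega(d^2)$.
\item Can the ratio $(\log n)^{O(1)}$ be achieved in polynomial time? The size of our instances is exponential in the gap, so they do not exclude this.
\item What are the best exponents for weighted tree-partition-width and for domino treewidth?
\end{itemize}
Our instances also contain large complete bipartite minors. It would be interesting to know whether a polynomial loss is necessary on planar graphs.

\end{document}
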